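\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\U{\mathbb{U}}
\def\LL{\mathbb{L}}
\def\Qab{\Q^{\mathrm{ab}}}
\def\Gal{\operatorname{Gal}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}

\begin{document}

\title[The cyclotomic index of sums of roots of unity]
{On the cyclotomic index of sums of roots of unity and a sharp Northcott-type theorem for abelian integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung and Tiep asked whether a sum of $k$ roots of unity always generates a field of index at most $k$ in the smallest cyclotomic field containing it, and Herbig showed that it need not. We determine the largest possible index exactly, for every $k$. It has order of magnitude $3^{k/3}$, and it does not increase if arbitrary rational coefficients are allowed. We also show that an abelian algebraic integer of index $I$ has mean square at least $(3/\log 3+o(1))\log I$, where the constant is best possible.
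\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $\alpha$ be an element of the maximal abelian extension $\Qab$ of $\Q$. Its \textit{conductor} $c(\alpha)$ is the least positive integer $N$ such that $\alpha$ lies in the field $\K_N$ of $N$-th roots of unity.

\begin{definition}[\textit{Cyclotomic index}]
The \textit{cyclotomic index} of $\alpha\in\Qab$ is
$$
I(\alpha)=[\K_{c(\alpha)}:\Q(\alpha)].
$$
\end{definition}

An upper bound for $I(\alpha)$ is the same thing as a lower bound for the degree of $\alpha$ in terms of its conductor. The basic example is a Gaussian period with $k$ terms, which has index $k$.

A value of a character of degree $k$ of a finite group is a sum of $k$ roots of unity. In their study of fields of character values, Hung and Tiep asked whether every such sum satisfies $I(\alpha)\le k$, see~\cite[Conjectures~1 and~3]{Her}. Herbig~\cite{Her} answered this in the negative. Using the classification of short vanishing sums of roots of unity, he also described all the exceptions with $k\le 4$. The theory of vanishing sums, which goes back to Mann~\cite{Mann}, does bound $I(\alpha)$ by some function of $k$. The problem that remains is to find the right function. As far as we know it has not been determined before, and we do so here.

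There is a parallel question in which the number of terms is replaced by the size of $\alpha$. Small cyclotomic integers have been studied by Cassels~\cite{Cas} and Loxton~\cite{Lox}, and more recently in~\cite{BDKLLLM,BDKM,CMS}. Loxton showed that they are short sums of roots of unity, and Bajpai, Das, Kedlaya and Mello~\cite{BDKM} arranged those of bounded house in finitely many families. A lower bound for the size of $\alpha$ in terms of $I(\alpha)$ gives finiteness statements for subfields of $\Qab$, of the kind considered by Bombieri and Zannier~\cite{BoZa} under the name of the Northcott property. We obtain such a bound with the optimal constant.

\subsection{General notation and conventions}

We write:
\begin{itemize}
\item[] $\U$ for the group of all roots of unity;
\item[] $\U_N$ for its subgroup of order $N$, so that $\K_N=\Q(\U_N)$;
\item[] $\F_p$ for the field with $p$ elements, and $\varphi$ for the Euler function;
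\item[] $\cM(\alpha)$ for the \textit{mean square} of $\alpha$, that is, the average of $|\alpha'|^2$ over the conjugates $\alpha'$ of $\alpha$ over $\Q$.
\end{itemize}
The \textit{house} of $\alpha$ is the largest of the numbers $|\alpha'|$. The letters $p$ and $q$ denote primes, and linear spans are taken over $\Q$. Both $U=O(V)$ and $U\ll V$ mean that $|U|/V$ is bounded by a constant, which may depend on the parameter $\varepsilon$ where it occurs.

\begin{definition}[\textit{Length}]
The \textit{length} $\ell(\alpha)$ of $\alpha\in\Qab$ is the least number of roots of unity whose span contains $\alpha$. A number of length $1$ is called a \textit{monomial}.
\end{definition}

Thus $\ell(0)=0$, a sum of $k$ roots of unity has length at most $k$, and conjugate numbers have the same length.

\begin{definition}[\textit{Extremal functions}]
For an integer $k\ge 0$, let $A(k)$ be the largest product of positive integers with sum $k$, where $A(0)=1$. We put
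$$
B(0)=B(1)=1,\quad B(2)=2,\quad B(3)=4,\quad B(4)=6,
$$
and
$$
B(k)=12A(k-5),\qquad k\ge 5.
$$
\end{definition}

\subsection{Main results and methods}

In Theorem~\ref{thm:exact} we prove that the largest index of a sum of $k$ roots of unity is exactly $B(k)$, and that it is exactly $A(k)$ among sums of odd conductor. The same bounds hold for all numbers of length at most $k$. The first values are as follows.
$$
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\ \hline
A(k)&1&2&3&4&6&9&12&18&27&36\\
B(k)&1&2&4&6&12&12&24&36&48&72
\end{array}
$$

In Theorem~\ref{thm:mean} we prove that every algebraic integer $\alpha\in\Qab$ satisfies
$$
\log I(\alpha)\le \frac{\log 3}{3}\,\cM(\alpha)+O\left(\cM(\alpha)^{4/5+\varepsilon}\right),
$$
and that the constant $(\log 3)/3$ cannot be lowered. Section~\ref{sec:north} contains the consequences for subfields of $\Qab$.

The function $A(k)$ is also the largest order of an abelian permutation group on $k$ letters, by a result of Bercov and Moser~\cite{BeMo}. It would therefore be the answer if the stabiliser of $\alpha$ always permuted the terms of a shortest representation. Vanishing sums prevent this. To deal with them we expand $\alpha$ with respect to one prime at a time, as Cassels~\cite{Cas} and Loxton~\cite{Lox} do, and we keep track of the Galois action. Usually one can pass to a subgroup of index $e$ in the stabiliser and discard at least $e$ terms. Lemma~\ref{lem:active} describes the numbers for which no step of this kind is possible. They account for the difference between $A(k)$ and $B(k)$.

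Theorem~\ref{thm:mean} does not follow by inserting Loxton's bound into Theorem~\ref{thm:exact}, since that bound is not linear in $\cM(\alpha)$. Instead we collect the terms into blocks which are almost orthogonal for the trace form. This shows at once that there are not many more than $\cM(\alpha)$ blocks and that the stabiliser permutes them.

\subsection{Further questions}

Our results concern single numbers. We do not address the companion conjecture of Hung and Tiep on the field generated by all the values of an irreducible character, see~\cite[Conjecture~2]{Her}. We also measure size only by the mean square and the house. We have not been able to prove the analogue of Corollary~\ref{cor:north} for the Weil height.

\section{Preliminaries}

\subsection{Vanishing sums of roots of unity}

We use the theorem of Mann~\cite{Mann}, and only for sums of four terms.

\begin{lemma}
\label{lem:mann}
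Suppose that $c_1\xi_1+\cdots+c_n\xi_n=0$ with $c_j\in\Q^*$ and $\xi_j\in\U$, and that no proper non-empty subsum vanishes. Then the order of each ratio $\xi_i/\xi_j$ divides the product of the primes $p\le n$.
\end{lemma}

We also need two facts of plane geometry. Three non-zero complex numbers of equal modulus with sum zero are the vertices of an equilateral triangle centred at the origin. Four such numbers form two opposite pairs.

\subsection{Short representations of cyclotomic integers}

The next result is a weak form of the theorem of Loxton~\cite{Lox}. See also~\cite[Section~1]{BDKLLLM} for its formulation in terms of $\cM$.

\begin{lemma}
\label{lem:loxton}
For any $\varepsilon>0$, every algebraic integer $\alpha\in\Qab$ is a sum of $O(\cM(\alpha)^{1+\varepsilon})$ roots of unity.
\end{lemma}

\subsection{Traces of roots of unity}

For $\alpha\in\Qab$, let $T_N(\alpha)$ be the average of the conjugates of $\alpha$ over $\K_N$. The map $T_N$ is a $\K_N$-linear projection onto $\K_N$. The following computation is standard.

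\begin{lemma}
\label{lem:trace}
Let $\xi\in\U$ have order $n$. Then $T_N(\xi)$ is a rational multiple of an element of $\U_N$. If $N$ is squarefree, then $T_N(\xi)=0$ unless $n$ is squarefree, and in that case
$$
T_N(\xi)=\pm\frac{\eta}{\varphi(n/\gcd(n,N))}\qquad\text{with }\eta\in\U_N.
$$
\end{lemma}

\begin{proof}
Let $\xi\in\U_{Mp}\setminus\U_M$. If $p\mid M$, the conjugates of $\xi$ over $\K_M$ form the coset $\xi\U_p$, so $T_M(\xi)=0$. If $p\nmid M$, then $T_M(\xi)=-\xi'/(p-1)$, where $\xi'$ is the component of $\xi$ in $\U_M$. Now descend from the least common multiple of $n$ and $N$ to $N$, one prime at a time.
\end{proof}

\subsection{Properties of the extremal functions}

It is well known that $A(1)=1$, $A(2)=2$ and
$$
A(3t)=3^t,\qquad A(3t+1)=4\cdot3^{t-1},\qquad A(3t+2)=2\cdot 3^t
$$
for $t\ge1$. In particular $k\le A(k)\le 3^{k/3}$, and
\begin{equation}
\label{eq:A}
A(k)\ge k+1\quad(k\ge5),\qquad A(k)\ge 3k/2\quad (k\ge 6).
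\end{equation}

\begin{lemma}
\label{lem:AB}
The functions $A$ and $B$ are non-decreasing, and:
\begin{itemize}
\item[(i)] $A(w)A(j)\le A(j+w)$ and $A(w)B(j)\le B(j+w)$ for $j,w\ge0$;
\item[(ii)] $2w\le B(w+1)$ for $w\ge1$, and $2w\le B(w)$ for $w\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality in (i) is clear. For the second it is enough to show that $eB(j)\le B(j+e)$ for $e\ge1$. This follows from the first if $j\ge5$, and is seen by inspection if $j+e\le4$. In the remaining case we use
$$
B(k)\ge12\max\{1,k-5\},\qquad k\ge5.
$$
For $j\le4$ we have $(6-j)B(j)\le12$, which settles $j+e\in\{5,6\}$. Each further increase of $e$ by $1$ adds at most $6$ to $eB(j)$ and adds $12$ to the lower bound for $B(j+e)$. This proves (i), and monotonicity is the case $w=1$. Part~(ii) follows from the same lower bound and the initial values.
\end{proof}

\subsection{Gaussian periods}

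Let $e\ge1$, let $p>e+1$ be a prime with $p\equiv1\pmod e$, and let $\zeta$ generate $\U_p$. We put
$$
\theta_{e,p}=\sum_{x\in\F_p,\ x^e=1}\zeta^x .
$$

\begin{lemma}
\label{lem:period}
If $\alpha\in\Qab$ and $p\nmid c(\alpha)$, then
$$
c(\alpha+\theta_{e,p})=p\,c(\alpha)\qquad\text{and}\qquad I(\alpha+\theta_{e,p})=e\,I(\alpha).
$$
\end{lemma}

\begin{proof}
The primitive $p$-th roots of unity are linearly independent. Hence $\theta=\theta_{e,p}$ generates the subfield of index $e$ in $\K_p$, which is not $\Q$. If an automorphism $\sigma$ fixes $\alpha+\theta$, then $\sigma\theta-\theta$ lies in $\K_p\cap\K_{c(\alpha)}=\Q$ and has trace zero, so it vanishes. Thus $\Q(\alpha+\theta)=\Q(\alpha,\theta)$. Both claims now follow from the linear disjointness of $\K_p$ and $\K_{c(\alpha)}$.
\end{proof}

\section{Galois action on short representations}

\subsection{Shortest representations}

For sums of roots of unity, the counterpart of the next statement is due to Loxton~\cite{Lox}. With rational coefficients it is immediate.

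\begin{lemma}
\label{lem:short}
Every $\alpha\in\K_N$ lies in the span of $\ell(\alpha)$ elements of $\U_N$.
\end{lemma}

\begin{proof}
Apply $T_N$ to a shortest representation and use Lemma~\ref{lem:trace}.
\end{proof}

From here to the end of Section~\ref{sec:active} we fix a non-zero $\alpha\in\Qab$ and put
$$
N=c(\alpha),\qquad k=\ell(\alpha),\qquad H=\Gal(\K_N/\Q(\alpha)),
$$
so that $I(\alpha)=\#H$. We also fix a representation
\begin{equation}
\label{eq:rep}
\alpha=\sum_{\xi\in X}c_\xi\,\xi,\qquad X\subseteq\U_N,\quad \#X=k,\quad c_\xi\in\Q^*.
\end{equation}
By the minimality of $k$, every subsum of~\eqref{eq:rep} with $m$ terms has length exactly $m$. By the minimality of $N$, the set $X$ generates $\U_N$.

\subsection{A criterion for shortening}

\begin{definition}[\textit{Compressible numbers}]
We call $\alpha$ \textit{compressible} if there are $\beta\in\K_N$ and an integer $w\ge1$ with
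$$
\ell(\beta)\le k-w\qquad\text{and}\qquad I(\alpha)\le A(w)I(\beta).
$$
\end{definition}

\begin{lemma}
\label{lem:crit}
Let $H_0$ be a subgroup of index $e\ge2$ in $H$. Let $\cB$ be a finite set of elements of $\K_N$ fixed by $H_0$, which is contained in no proper cyclotomic subfield of $\K_N$. Suppose that $\cB$ lies in the span of a set $Y\subseteq\U_N$, that at most $k-w$ elements of $Y$ are moved by $H_0$, and that $A(w)\ge e$. Then $\alpha$ is compressible.
\end{lemma}

\begin{proof}
Note that $w\ge2$. Let $Z$ be the set of elements of $Y$ fixed by $H_0$. Write each $b\in\cB$ as $b'+b''$, with $b'$ in the span of $Y\setminus Z$ and $b''$ in the span of $Z$. Then $H_0$ fixes each $b'$. By the primitive element theorem, some rational linear combination $\beta$ of the numbers $b'$ generates the same field as all of them together. Clearly $\ell(\beta)\le k-w$.

The cyclotomic subfield $\K_{c(\beta)}(Z)$ of $\K_N$ contains $\cB$, so it equals $\K_N$. Hence $H_0$ acts faithfully on $\K_{c(\beta)}$. As it fixes $\beta$, we get
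$$
I(\alpha)=e\,\#H_0\le A(w)I(\beta). \qedhere
$$
\end{proof}

\subsection{Repeated prime factors of the conductor}

Let $R$ be the product of the primes dividing $N$. Let $H^+$ be the subgroup of $H$ which fixes every element of $\U_N$ whose order is a power of $2$.

\begin{definition}[\textit{Active primes}]
A prime $p\mid N$ is \textit{active} if $H$ acts non-trivially on $\U_p$.
\end{definition}

\begin{lemma}
\label{lem:wild}
Suppose that $\alpha$ is not compressible. Then:
\begin{itemize}
\item[(i)] $\sigma\xi/\xi\in\U_R$ for all $\sigma\in H$ and $\xi\in\U_N$;
\item[(ii)] every active prime $p$ is odd and satisfies $p^2\nmid N$, and $H^+$ has index at most $2$ in $H$;
\item[(iii)] $H$ acts faithfully on the product of the groups $\U_p$ with $p$ active.
\end{itemize}
\end{lemma}

\begin{proof}
Since $[\K_N:\K_R]=N/R$, the field $\K_N$ is the direct sum of the one-dimensional $\K_R$-spaces $\K_R C$, where $C$ runs over the cosets of $\U_R$ in $\U_N$. The component $\alpha_C$ of $\alpha$ is the subsum of~\eqref{eq:rep} over $X\cap C$, and $\sigma\alpha_C=\alpha_{\sigma C}$ for $\sigma\in H$.

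Suppose that a coset $C$ with $m=\#(X\cap C)\ge1$ has an $H$-orbit of size $e\ge2$, and let $H_0$ be its stabiliser. Conjugate numbers have the same length, so each coset in the orbit contains $m$ elements of $X$. Let $\gamma$ be the subsum of~\eqref{eq:rep} over the other $k-em$ elements. Then $H_0$ fixes both elements of $\cB=\{\alpha_C,\gamma\}$, and any Galois extension of $\Q$ containing $\cB$ contains $\alpha$.

The set $\cB$ lies in the span of $k-(e-1)m$ elements of $X$. If $m\ge2$, this number is at most $k-e$. If $m=1$, the element of $X\cap C$ is fixed by $H_0$, and there are $k-e$ others. In both cases Lemma~\ref{lem:crit} applies with $w=e$, which is a contradiction.

Hence $H$ fixes every coset that meets $X$. As $X$ generates $\U_N$, this proves (i). Equivalently, each $\sigma\in H$ acts on $\U_N$ by an exponent congruent to $1$ modulo $N/R$, and (ii) follows. Finally, suppose that $\sigma\in H$ fixes $\U_p$ for all active $p$. Then it fixes $\K_R$, so for $\xi\in X\cap C$ we have
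$$
\alpha_C=\sigma\alpha_C=(\sigma\xi/\xi)\,\alpha_C .
$$
Thus $\sigma$ fixes every element of $X$, and $\sigma=1$.
\end{proof}

\subsection{Structure at the active primes}
\label{sec:active}

For an active prime $p$, let $X^{(p)}$ be the set of elements of $X$ whose order is divisible by $p$. Let $\beta_p$ be the subsum of~\eqref{eq:rep} over $X\setminus X^{(p)}$, and let $s_p$ be the size of the $H$-orbit of $\beta_p$.

\begin{lemma}
\label{lem:active}
Suppose that $\alpha$ is not compressible. Then the sets $X^{(p)}$, with $p$ active, are pairwise disjoint. Moreover, each active prime satisfies one of the following:
\begin{itemize}
\item[(i)] $s_p=2$, $\#X^{(p)}=(p-1)/2$, the stabiliser of $\beta_p$ is $H^+$, and $H^+$ acts on $\U_p$ through a group of order at most $(p-1)/2$;
\item[(ii)] $s_p=3$, $p=7$ and $\#X^{(p)}=4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be active and let $\zeta$ generate $\U_p$. Since $p^2\nmid N$, we can write
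$$
X=\bigcup_{i\in\F_p}X_i\zeta^i,\qquad \alpha=\sum_{i\in\F_p}\alpha_i\zeta^i,
$$
where $X_i\subseteq\U_{N/p}$ and $\alpha_i\zeta^i$ is the subsum of~\eqref{eq:rep} over $X_i\zeta^i$. Thus $\ell(\alpha_i)=\#X_i$ and $\alpha_0=\beta_p$.

Define $g:H\to\F_p^*$ by $\sigma\zeta=\zeta^{g(\sigma)}$. Let $H_0$ be its kernel, let $E$ be its image, and put $e=e_p=\#E\ge2$. With $\delta_i=\alpha_i-\alpha_0$ we have $\alpha=\sum_{i\ne0}\delta_i\zeta^i$. The powers $\zeta^i$ with $i\ne0$ are linearly independent over $\K_{N/p}$, so
\begin{equation}
\label{eq:delta}
\sigma\delta_i=\delta_{g(\sigma)i},\qquad \sigma\in H,\quad i\in\F_p^*.
\end{equation}

In each coset of $E$ in $\F_p^*$ choose an index $j$ for which $\#X_j$ is least. Let $J$ be the set of chosen indices, and put
$$
w=\sum_{i\in\F_p^*\setminus J}\#X_i,
$$
$$
\cB=\{\zeta\}\cup\{\delta_j:\ j\in J\},\qquad
Y=\{\zeta\}\cup X_0\cup\bigcup_{j\in J}X_j .
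$$
By~\eqref{eq:delta}, the group $H_0$ fixes each element of $\cB$, and any Galois extension of $\Q$ containing $\cB$ contains $\alpha$. Also $\cB$ lies in the span of $Y$, and $Y$ has at most $k-w$ elements besides $\zeta$. Lemma~\ref{lem:crit} therefore gives
\begin{equation}
\label{eq:w}
w\le A(w)<e\le p-1 .
\end{equation}
We say that $p$ is of \textit{type~I} if $X_j$ is empty for all $j\in J$, and of \textit{type~II} otherwise.

\subsubsection*{Case~I: $p$ is of type~I}
Here $w=\#X^{(p)}$, and $\delta_j=-\alpha_0$ for $j\in J$. By~\eqref{eq:delta}, the group $H_0$ fixes $\alpha_0$ and
$$
\alpha_{g(\sigma)j}=\alpha_0-\sigma\alpha_0,\qquad \sigma\in H,\quad j\in J.
$$
So $H$ acts on the orbit of $\alpha_0$ through a cyclic group, whose order $s=s_p$ divides $e$. We have $s\ge2$, since otherwise $\alpha=\alpha_0\in\K_{N/p}$.

For each $\alpha'$ in the orbit, the value $\alpha_0-\alpha'$ occurs $(p-1)/s$ times among the $\alpha_i$ with $i\ne0$. As $w<p-1$, the lengths of these $s$ values have sum less than $s$. Hence the $s-1$ non-zero values are monomials, and
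\begin{equation}
\label{eq:wI}
w=(p-1)(1-1/s).
\end{equation}
Choose $\sigma\in H$ which permutes the orbit cyclically, and put $d=\sigma\alpha_0-\alpha_0$. Then $d$ is a non-zero rational multiple of an element of $\U_N$, and
\begin{equation}
\label{eq:d}
d+\sigma d+\cdots+\sigma^{s-1}d=0,\qquad \sigma^sd=d.
\end{equation}

Suppose that $s\ge3$. Then~\eqref{eq:w} and~\eqref{eq:wI} give $A(w)<p-1\le3w/2$, so $w\le5$ by~\eqref{eq:A}. Thus $(p,s)$ is one of $(5,4)$, $(7,3)$, $(7,6)$. For $(7,6)$ we have $w=5$ and $A(w)=6$, contrary to~\eqref{eq:w}. For $(5,4)$, the relation~\eqref{eq:d} shows that $\sigma^td=-d$ for some $t\in\{1,2,3\}$. If $t$ is odd, then $\sigma d=-d$, so $\sigma^2\alpha_0=\alpha_0$, which is false. The value $t=2$ is also impossible, because $\sigma^2\in H^+$ and so $\sigma^2d/d$ has odd order. Therefore $s=2$ or $(p,s)=(7,3)$.

If $s=2$, the stabiliser of $\alpha_0$ fixes $d$, and every other element of $H$ sends $d$ to $-d$. An element of $H^+$ cannot send $d$ to $-d$. So the stabiliser contains $H^+$, and equals $H^+$ by Lemma~\ref{lem:wild}~(ii). As it contains $H_0$, its image under $g$ has order $e/2$. This gives (i).

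If $s=3$, we have (ii). In this case~\eqref{eq:d} shows that $\sigma d=\omega d$ and $\sigma^2d=\omega^2d$ for a primitive cube root of unity $\omega$. Hence $\sigma$ fixes $\omega$. So does the stabiliser of $\alpha_0$, because it fixes $d$ and $\sigma d$. Thus the prime $3$ is not active.

Now let $\xi\in X_i$ with $i\ne0$. It is a rational multiple of an $H$-conjugate of $d$. So every element of $H$ multiplies $\xi$ by an element of $\U_s$, and therefore fixes the $q$-primary component of $\xi$ for each prime $q\ne s$. The prime $s$ is not active in either case. We conclude that
\begin{equation}
\label{eq:pure}
X^{(p)}\cap X^{(q)}=\emptyset\quad\text{if $p$ is of type I and $q\ne p$ is active.}
\end{equation}

\subsubsection*{Case~II: $p$ is of type~II}
We show that this case does not occur. Let $j\in J$ with $X_j\ne\emptyset$. Each $X_i$ with $i\in jE$ is then non-empty. Since $w\le e-1$, we find that $w=e-1$, that $\#X_i=1$ for all $i\in jE$, and that $X_i$ is empty for all other $i\in\F_p^*$.

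If $H_0$ fixed $\alpha_j$, it would fix the element of $X_j$. It would then move at most $k-e$ elements of $Y$, and Lemma~\ref{lem:crit} would show that $\alpha$ is compressible. So some $\tau\in H_0$ moves $\alpha_j$. As $\tau$ fixes every $\delta_i$, the difference $\tau\alpha_i-\alpha_i$ is non-zero and independent of $i$. In particular no $\alpha_i$ vanishes, so
\begin{equation}
\label{eq:eII}
e=p-1,\qquad w=p-2.
\end{equation}
By~\eqref{eq:A} and~\eqref{eq:w}, this forces $p\in\{3,5\}$.

The monomials $\alpha_i$ with $i\ne0$ are not all equal, since $\alpha\notin\K_{N/p}$. Let $u\ne v$ be two of them, and let $\xi_u,\xi_v\in\U_{N/p}$ be the corresponding roots of unity. Then
\begin{equation}
\label{eq:four}
\tau u-u-\tau v+v=0,\qquad \tau u\ne u.
\end{equation}
There are two possibilities.

(a) A proper non-empty subsum of the relation in~\eqref{eq:four} vanishes. As $\tau u\ne u$ and $u\ne v$, this means that $\tau u=-v$ and $\tau v=-u$. Then $\tau^2u=u$ and $\tau u/u\ne\pm1$. By Lemma~\ref{lem:wild}~(i), the order of $\tau u/u$ is squarefree, so it has an odd prime factor $q$. Then $\tau$ moves the $q$-primary component of $\xi_u$ while $\tau^2$ fixes it, so $\tau$ inverts it. Hence $q$ is active, and $q\ne p$.

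(b) No such subsum vanishes. By Lemma~\ref{lem:mann}, $\xi_v/\xi_u\in\U_6$. If $\tau$ fixed this ratio, then~\eqref{eq:four} would give $(\tau u/u-1)(u-v)=0$, which is false. So the ratio has order $3$ or $6$ and is moved by $\tau$. Thus $q=3$ is active, it divides the order of $\xi_u$ or of $\xi_v$, and $q\ne p$.

Either way, there is an active prime $q\ne p$ with
\begin{equation}
\label{eq:meet}
X^{(p)}\cap X^{(q)}\ne\emptyset .
\end{equation}

Suppose first that $p=3$. Then we are in case (a), with $q\ge5$. Write $u=u'\eta$, where $\eta$ generates $\U_q$ and $u'\in\K_{N/q}$. We have
$$
u'\eta+(\tau u')\eta^{-1}=u-v=\pm(\delta_1-\delta_2),
$$
and by~\eqref{eq:delta} this number is fixed up to sign by $H$. The primitive $q$-th roots of unity are linearly independent over $\K_{N/q}$, so $H$ preserves $\{\eta,\eta^{-1}\}$. Hence $e_q=2$. But $e_q>(q-1)/2\ge2$, by~\eqref{eq:w} and~\eqref{eq:wI} if $q$ is of type~I, and by~\eqref{eq:eII} if $q$ is of type~II. This is a contradiction.

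So $5$ is the only prime that can be of type~II. If it is, then the prime $q$ in~\eqref{eq:meet} is of type~I, contrary to~\eqref{eq:pure}. Hence all active primes are of type~I, and the lemma follows from Case~I.
\end{proof}

\subsection{Almost orthogonal blocks}

The form $\langle\beta,\gamma\rangle=T_1(\beta\overline\gamma)$ is a positive definite inner product on $\Qab$, and $\langle\beta,\beta\rangle=\cM(\beta)$.

Let $Q$ be a squarefree positive integer. For $p\nmid Q$, a \textit{$p$-line} is an orbit of $\U_p$ acting by multiplication on the set of cosets $\U/\U_Q$.

\begin{lemma}
\label{lem:orth}
Let $k$ be sufficiently large, and let $Q$ be squarefree and divisible by all primes $p\le k^{4/5}$. Let $\cC\subseteq\U/\U_Q$ have at most $2k$ elements. Suppose that, for each $p\le k^2$ with $p\nmid Q$, every $p$-line contains at most $2k^{1/5}$ elements of $\cC$. Then for any $\gamma_C\in\K_QC$, $C\in\cC$, we have
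$$
\cM\Bigl(\sum_{C\in\cC}\gamma_C\Bigr)=\left(1+O(k^{-1/5})\right)\sum_{C\in\cC}\cM(\gamma_C).
$$
\end{lemma}

\begin{proof}
Call two distinct cosets \textit{adjacent} if they lie on a common $p$-line with $p\le k^2$. Let $C\ne C'$, and write $\gamma_C=b\xi$ and $\gamma_{C'}=b'\xi'$ with $b,b'\in\K_Q$, $\xi\in C$, $\xi'\in C'$. Then
$$
\langle\gamma_C,\gamma_{C'}\rangle=T_1\left(b\overline{b'}\,T_Q(\xi/\xi')\right).
$$
By Lemma~\ref{lem:trace}, this vanishes unless the order of $\xi/\xi'$ is squarefree. In that case let $m>1$ be the part of the order prime to $Q$. The same lemma and the Cauchy--Schwarz inequality give
$$
|\langle\gamma_C,\gamma_{C'}\rangle|\le\frac{\cM(\gamma_C)^{1/2}\cM(\gamma_{C'})^{1/2}}{\varphi(m)} .
$$
All prime factors of $m$ exceed $k^{4/5}$. Hence $1/\varphi(m)\ll k^{-4/5}$ always, and $1/\varphi(m)\ll k^{-8/5}$ if $C$ and $C'$ are not adjacent.

Let $\Gamma$ be the adjacency matrix of $\cC$. The off-diagonal terms therefore contribute
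$$
O\left(k^{-4/5}\|\Gamma\|+k^{-3/5}\right)\sum_{C\in\cC}\cM(\gamma_C),
$$
where $\|\Gamma\|$ is the operator norm. It remains to show that $\|\Gamma\|\ll k^{3/5}$.

Suppose that $\eta C$ is a common neighbour of $C$ and of $C'=\eta\eta'C\ne C$, where $\eta$ and $\eta'$ have prime orders not dividing $Q$. The product $\eta\eta'$ is determined by $C$ and $C'$. If its order is composite, there are at most two choices for $\eta$. If its order is a prime $p$, then $\eta C$ lies on the $p$-line through $C$. So the off-diagonal entries of $\Gamma^2$ are at most $2k^{1/5}$, and its diagonal entries are at most $2k$. Its row sums are $O(k^{6/5})$, which gives the required bound.
\end{proof}

\section{Main Results}

\subsection{The largest index of a sum of roots of unity}

\begin{theorem}
\label{thm:exact}
Let $k\ge1$, and let $\alpha$ be a rational linear combination of $k$ roots of unity. Then:
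\begin{itemize}
\item[(i)] $I(\alpha)\le B(k)$;
\item[(ii)] $I(\alpha)\le A(k)$ if $c(\alpha)$ is odd.
\end{itemize}
For every $k$, each of these bounds is attained by a sum of $k$ roots of unity.
\end{theorem}

\begin{proof}
Since $A$ and $B$ are non-decreasing, we may take $k=\ell(\alpha)$. We use induction on $k$, starting from $\alpha=0$, for which $k=0$ and $I(\alpha)=1$. Let $\alpha\ne0$, and keep the notation of the previous section.

If $\alpha$ is compressible, then the induction hypothesis and Lemma~\ref{lem:AB}~(i) give
$$
I(\alpha)\le A(w)I(\beta)\le A(w)B(k-w)\le B(k).
$$
If $N$ is odd, then so is $c(\beta)$, and the same argument works with $A$ in place of $B$.

Assume now that $\alpha$ is not compressible, so that Lemmas~\ref{lem:wild} and~\ref{lem:active} apply. Let $\cS$ be the set of active primes with $s_p=2$, and put $w_p=(p-1)/2$.

Suppose that $\cS$ is empty. This is always so when $N$ is odd, since then $H^+=H$. If there is no active prime, then $H$ is trivial. Otherwise $7$ is the only active prime, and $\#H\le6$. In that case $\#X^{(7)}=4$ and $\beta_7\ne0$, so $k\ge5$ and $6\le\min\{A(k),B(k)\}$. This proves (ii), and it proves (i) when $\cS$ is empty. From now on $\cS\ne\emptyset$.

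\subsubsection*{Case~I: every active prime lies in $\cS$}
The group $H^+$ has index $2$ in $H$ and acts faithfully on the product of the groups $\U_p$, $p\in\cS$. Hence
$$
\#H\le2\prod_{p\in\cS}w_p,\qquad k\ge\sum_{p\in\cS}w_p .
$$
If $\cS=\{p\}$, then $k\ge w_p+1$ because $\beta_p\ne0$, and Lemma~\ref{lem:AB}~(ii) gives $\#H\le B(k)$.

Otherwise, take $p<q$ in $\cS$. We claim that
\begin{equation}
\label{eq:pair}
2w_pw_q\le B(w_p+w_q).
\end{equation}
For $(p,q)=(3,5)$, $(3,7)$, $(5,7)$ the two sides are equal, with values $4$, $6$, $12$. For $q\ge11$ we have $2w_q\le B(w_q)$, and~\eqref{eq:pair} follows from Lemma~\ref{lem:AB}~(i). Applying that lemma once more for each remaining prime in $\cS$, we get $\#H\le B(k)$.

\subsubsection*{Case~II: $7$ is active and $s_7=3$}
Now
$$
\#H\le12\prod_{p\in\cS}w_p,\qquad k\ge4+\sum_{p\in\cS}w_p .
$$
Suppose that equality holds in the second bound. Then $X$ is the disjoint union of $X^{(7)}$ and the sets $X^{(p)}$, $p\in\cS$, so
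$$
\beta_7=\sum_{p\in\cS}(\alpha-\beta_p).
$$
The right-hand side is fixed by $H^+$, which contradicts $s_7=3$. Therefore $k\ge5+\sum_{p\in\cS}w_p$, and Lemma~\ref{lem:AB}~(i) gives
$$
B(k)\ge B(5)\prod_{p\in\cS}w_p\ge\#H .
$$
This proves (i).

\subsubsection*{Sharpness}
For $p=3,5,7$, let $\eta_p$ be the sum of $\exp(2\pi ix/p)$ over the non-zero squares $x$ modulo $p$. Thus
$$
\eta_3=\frac{-1+i\sqrt3}{2},\qquad \eta_5=\frac{-1+\sqrt5}{2},\qquad \eta_7=\frac{-1+i\sqrt7}{2}
$$
are sums of $1$, $2$ and $3$ roots of unity. The following sums of $k$ roots of unity have index $B(k)$.
$$
\begin{array}{c|c|c|c|c}
k&\alpha&\Q(\alpha)&c(\alpha)&I(\alpha)\\ \hline
1&1&\Q&1&1\\
2&\eta_5&\Q(\sqrt5)&5&2\\
3&i(\eta_5-\eta_3)&\Q(\sqrt{-5},\sqrt3)&60&4\\
4&i(\eta_7-\eta_3)&\Q(\sqrt7,\sqrt3)&84&6\\
5&i(\eta_5-\eta_7)&\Q(\sqrt{-5},\sqrt7)&140&12
\end{array}
$$
For $k>5$, choose positive integers $e_1,\ldots,e_t$ with sum $k-5$ and product $A(k-5)$. By Dirichlet's theorem there are distinct primes $p_j>\max\{7,e_j+1\}$ with $p_j\equiv1\pmod{e_j}$. By Lemma~\ref{lem:period},
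$$
i(\eta_5-\eta_7)+\theta_{e_1,p_1}+\cdots+\theta_{e_t,p_t}
$$
has index $12A(k-5)=B(k)$. If we omit the first summand and take $e_j$ with sum $k$ and product $A(k)$, we obtain a sum of odd conductor and index $A(k)$, for any $k\ge1$.
\end{proof}

\begin{remark}
For $k\ge7$ we have $B(k)=2A(k)$ if $3\nmid k$, and $B(k)=16A(k)/9$ if $3\mid k$. In particular, a rational linear combination of $k$ roots of unity with conductor $N$ has degree at least $\varphi(N)/(2\cdot3^{k/3})$. The failure of the inequality $I(\alpha)\le k$ for $k=3,4$ falls within Herbig's classification~\cite{Her}.
\end{remark}

In the original language of characters, we obtain the following.

\begin{corollary}
Let $\chi$ be a complex character of degree $k$ of a finite group $G$, and let $g\in G$. Then $I(\chi(g))\le B(k)$. For every $k$, equality holds for some $G$, some $g$ and some irreducible $\chi$.
\end{corollary}

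\begin{proof}
The bound is immediate from Theorem~\ref{thm:exact}. For the equality, we pass from sums to characters as in~\cite{Her}. For $m\ge2$, the group of $k\times k$ monomial matrices with non-zero entries in $\U_m$ acts irreducibly. Every sum of $k$ elements of $\U_m$ is the trace of one of its diagonal matrices.
\end{proof}

\subsection{The index of a small cyclotomic integer}

\begin{theorem}
\label{thm:mean}
For any $\varepsilon>0$, every algebraic integer $\alpha\in\Qab$ satisfies
$$
\log I(\alpha)\le\frac{\log3}{3}\,\cM(\alpha)+O\left(\cM(\alpha)^{4/5+\varepsilon}\right).
$$
On the other hand, for every $t\ge1$ there is an algebraic integer $\alpha\in\Qab$ with $I(\alpha)=3^t$ and $\cM(\alpha)\le3t+1$.
\end{theorem}

\begin{proof}
A non-zero algebraic integer has mean square at least $1$, by the inequality between the arithmetic and geometric means. We may assume that $\alpha\ne0$. By Lemma~\ref{lem:loxton}, we can write $\alpha$ as a sum of at most $k$ roots of unity, where $k$ is as large as Lemma~\ref{lem:orth} and the argument below require, and
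\begin{equation}
\label{eq:k}
k\ll\cM(\alpha)^{1+\varepsilon}.
\end{equation}
Call a coset of $\U_Q$ \textit{occupied} if it contains a term of this sum.

We choose $Q$ as follows. Start with the product of the primes up to $k^{4/5}$. Whenever there is a prime $p\le k^2$, $p\nmid Q$, such that some $p$-line contains more than $k^{1/5}$ occupied cosets, replace $Q$ by $pQ$. Such a step lowers the number of occupied cosets by more than $k^{1/5}-1$, so the process ends after $O(k^{4/5})$ steps. The final value of $Q$ satisfies
\begin{equation}
\label{eq:Q}
\log Q\ll k^{4/5}\log k.
\end{equation}

For $C\in\U/\U_Q$, let $\gamma_C$ be the sum of the terms lying in $C$. Let $\cC$ be the set of cosets with $\gamma_C\ne0$, and put $r=\#\cC$. Since $\cM(\gamma_C)\ge1$ for $C\in\cC$, and $r\le k$, Lemma~\ref{lem:orth} gives
\begin{equation}
\label{eq:r}
r\le\cM(\alpha)+O(k^{4/5}).
\end{equation}

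Let $G=\Gal(\Qab/\Q(\alpha))$ and $\sigma\in G$. As $\sigma$ maps $p$-lines to $p$-lines, Lemma~\ref{lem:orth} also applies to the set $\cC\cup\sigma\cC$ and the sum
$$
\sum_{C\in\cC\cup\sigma\cC}\left(\gamma_C-\sigma\gamma_{\sigma^{-1}C}\right)=\alpha-\sigma\alpha=0 .
$$
It shows that every summand vanishes. Hence $G$ permutes $\cC$. An abelian group acts on each of its orbits through a group whose order is the size of that orbit. So the kernel $G_1$ of the action on $\cC$ has index at most $A(r)\le3^{r/3}$ in $G$.

Let $\U_L$ be the group generated by the terms which lie in the cosets $C\in\cC$. Then $\alpha\in\K_L$, and so $I(\alpha)\le[\K_L:\Q(\alpha)]$. For $\sigma\in G_1$, the map $\xi\mapsto\sigma\xi/\xi$ is a homomorphism from the cyclic group $\U_L$ to $\U_Q$. It determines the restriction of $\sigma$ to $\K_L$, and there are at most $Q$ such homomorphisms. Therefore
$$
I(\alpha)\le3^{r/3}Q.
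$$
Together with~\eqref{eq:k}, \eqref{eq:Q} and~\eqref{eq:r}, this proves the first assertion.

For the second, take $\alpha=\theta_{3,p_1}+\cdots+\theta_{3,p_t}$ with distinct primes $p_j\equiv1\pmod3$, all larger than $9t^2$. By Lemma~\ref{lem:period} we have $I(\alpha)=3^t$. By Lemma~\ref{lem:trace}, any two distinct terms among the $3t$ roots of unity in this sum have inner product of modulus at most $1/(9t^2)$. Hence $\cM(\alpha)\le3t+1$.
\end{proof}

\subsection{Finiteness of small integers in abelian fields}
\label{sec:north}

For a subfield $\LL\subseteq\Qab$, put
$$
D_\LL(N)=[\K_N:\LL\cap\K_N].
$$
Every $\alpha\in\LL$ satisfies $I(\alpha)\ge D_\LL(c(\alpha))$. So Theorem~\ref{thm:mean} gives, for algebraic integers $\alpha\in\LL$ of conductor $N$,
\begin{equation}
\label{eq:north}
\cM(\alpha)\ge\left(\frac{3}{\log3}+o(1)\right)\log D_\LL(N)\qquad\text{as }D_\LL(N)\to\infty,
\end{equation}
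uniformly in $\LL$. Taking $\LL=\Q(\alpha)$ in the examples of Theorem~\ref{thm:mean} shows that the constant is best possible.

The inequality~\eqref{eq:north} is the quantitative form of the criterion below. The criterion itself can also be deduced from the theorems of Loxton and Mann.

\begin{corollary}
\label{cor:north}
For a subfield $\LL\subseteq\Qab$, the following are equivalent:
\begin{itemize}
\item[(i)] $D_\LL(N)\to\infty$ as $N\to\infty$;
\item[(ii)] for each $T$, only finitely many algebraic integers of $\LL$ have mean square at most $T$;
\item[(iii)] for each $T$, only finitely many algebraic integers of $\LL$ have house at most $T$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i). By~\eqref{eq:north}, the integers of $\LL$ with mean square at most $T$ have bounded conductor. They are thus points of bounded norm in a fixed lattice, and (ii) follows. Clearly (ii) implies (iii).

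Suppose that $D_\LL(N)\le D$ for infinitely many $N$. For each such $N$, the minimal polynomial of a generator of $\U_N$ over $\LL\cap\K_N$ has degree at most $D$. Its coefficients are algebraic integers of $\LL$ with house at most $2^D$. There are infinitely many of these polynomials, so (iii) fails.
\end{proof}

\begin{remark}
Condition (i) holds as soon as $\LL$ has finite local degree $d$ at a single prime $p$. Indeed, $D_\LL(N)$ is then at least the local degree of $\K_N$ at $p$ divided by $d$, and this exceeds a positive multiple of $\log N$, depending on $p$ and $d$. By~\eqref{eq:north}, an algebraic integer of $\LL$ with conductor $N$ has mean square at least $(3/\log3+o(1))\log\log N$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BDKLLLM}
J. Bajpai, S. Das, K. S. Kedlaya, N. H. Le, M. Lee, A. Leudi\`ere and J. Mello,
\textit{The exceptional set in Cassels's theorem on small cyclotomic integers},
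preprint, 2025, arXiv:2510.20435.

\bibitem{BDKM}
J. Bajpai, S. Das, K. S. Kedlaya and J. Mello,
\textit{On the classification of small cyclotomic integers},
preprint, 2026, arXiv:2609.05853.

\bibitem{BeMo}
R. Bercov and L. Moser,
\textit{On abelian permutation groups},
Canad. Math. Bull. \textbf{8} (1965), 627--630.

\bibitem{BoZa}
E. Bombieri and U. Zannier,
\textit{A note on heights in certain infinite extensions of $\Q$},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem{CMS}
F. Calegari, K. Morrison and N. Snyder,
\textit{Cyclotomic integers, fusion categories, and subfactors},
Comm. Math. Phys. \textbf{303} (2011), 845--896.

\bibitem{Cas}
J. W. S. Cassels,
\textit{On a conjecture of R. M. Robinson about sums of roots of unity},
J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{Her}
C. Herbig,
\textit{Answer to a question of Hung and Tiep on conductors of cyclotomic integers},
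preprint, 2025, arXiv:2508.16732.

\bibitem{Lox}
J. H. Loxton,
\textit{On the maximum modulus of cyclotomic integers},
Acta Arith. \textbf{22} (1972), 69--85.

\bibitem{Mann}
H. B. Mann,
\textit{On linear relations between roots of unity},
Mathematika \textbf{12} (1965), 107--117.

\end{thebibliography}

\end{document}
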